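\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\title[A short proof that AC does not imply DC]
{A short proof that AC does not imply DC in second-order arithmetic}
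\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedman, Gitman and Kanovei that some
$\beta$-model of second-order arithmetic satisfies the choice scheme and violates a
parameter-free $\Pi^1_2$-instance of the dependent choice scheme. Tree iterations of
Jensen's forcing are replaced by a single poset of finite functions, which is analyzed by
one $\Delta$-system argument. The construction also yields their model of $\ZFC^-$ without
the Reflection Principle.
\end{abstract}

\maketitle

\section{Introduction}

Full second-order arithmetic $\Z_2$ is the two-sorted theory of numbers and sets of numbers
with induction and with comprehension for all formulas (see \cite{simpson}). Two choice
principles can be added to it. The \emph{choice scheme} $\Sigma^1_\infty$-$\AC$ consists of
the assertions
$$\forall n\exists X\,\varphi(n,X)\rightarrow\exists Z\forall n\,\varphi(n,Z_n),$$
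and the \emph{dependent choice scheme} consists of the assertions
$$\forall X\exists Y\,\varphi(X,Y)\rightarrow\exists Z\forall n\,\varphi(Z_n,Z_{n+1}).$$
Here $Z_n$ is the $n$-th section of $Z$, and $\varphi$ may have parameters. Restricting the
second scheme to $\Pi^1_2$-formulas gives $\Pi^1_2$-$\DC$. This is the first level at which
it can fail, because $\Z_2$ proves all $\Sigma^1_2$-instances. A \emph{$\beta$-model} is a
model whose numbers are standard and whose well-orders are true well-orders.

The purpose of this article is to give a simple proof of the following theorem.

\begin{theorem}[Friedman, Gitman, Kanovei \cite{fgk}]\label{th:main}
Some $\beta$-model of $\Z_2+\Sigma^1_\infty$-$\AC$ violates a parameter-free instance of
$\Pi^1_2$-$\DC$. Such a model is formed by the reals of a model of $\ZF+\AC_\omega$ lying
between $L$ and a ccc forcing extension of $L$.
\end{theorem}

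As recounted in \cite{fgk}, the result was announced by Simpson in 1973 and first proved by
Kanovei \cite{kanovei}. The argument of \cite{fgk} starts from Jensen's symmetric model of
$\ZF+\AC_\omega+\neg\DC$ \cite{jensen}, in which a generic copy of the tree
$\omega_1^{<\omega}$ has no infinite branch. The difficulty is to make this copy definable
at the right projective level. In \cite{fgk} this is done by building, with the help of
$\diamondsuit$, a tree iteration of Jensen's perfect-tree forcing, and proving by fusion
arguments that it adds no unintended generic sequences. Later work follows the same route.
M\"uller and Wcis{\l}o \cite{mw} transfer that poset to inner models with large cardinals.
Kanovei and Lyubetsky \cite{kl} obtain separations at all projective levels from
Jensen-style subforcings of iterated Sacks forcing, and they note that iterated Sacks
forcing alone gives a failure at the level $\Pi^1_3$.

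We keep Jensen's symmetric system and obtain definability in a different way. The nodes of
our tree are finite sequences $t$ of Cohen reals. To each finite sequence $t$ of reals we
attach a set $B(t)\subseteq\omega$, and we fix a $\Sigma^1_2$-definable strongly Luzin set
$\Lambda$ of $L$. A \emph{certificate} for $t$ is a countable family of functions which
between them predict every member of $\Lambda$ on the digits in $B(t)$. Being a certificate
is a $\Pi^1_2$-property. Using finite conditions, we add the tree together with a
certificate for each node. One amalgamation lemma, Lemma~\ref{lem:amalgamation}, shows both
that the forcing is ccc and that no other sequence acquires a certificate. So the tree is
$\Sigma^1_3$-definable. The tree of \cite{fgk} is $\Pi^1_2$-definable, but the difference
does not affect the theorem, since certificates can be chosen along with the nodes. The proof
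uses no $\diamondsuit$, no fusion and no iterated forcing.

Several ingredients are borrowed. Strongly Luzin sets and their construction from the
continuum hypothesis are known from Todorcevic \cite{todorcevic}; see also \cite{krs}.
Proving chain conditions for posets of finite homogeneous sets from the genericity of a
coloring is a method of Galvin \cite{galvin}, developed for continuous colorings in
\cite{ars,todorcevic}. The language of prediction is adapted from Blass \cite{blass}.
Obtaining projective definitions from reals that act on a constructible $\omega_1$-sequence
goes back to Jensen and Solovay \cite{js} and Harrington \cite{harrington}. Finally,
Sections~\ref{sec:symmetric}--\ref{sec:reflection} follow the plan of the corresponding
sections of \cite{fgk}, with a shorter verification of $\AC_\omega$. We assume only textbook
facts about $L$, forcing, symmetric extensions and absoluteness \cite{jech}.

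As in \cite{fgk}, the model also settles a question of Zarach \cite{zarach} about $\ZFC^-$,
that is, set theory without powerset, formulated with Collection and the well-ordering
principle. The \emph{Reflection Principle} is the scheme asserting that for each formula and
each set $a$, the formula is absolute to some transitive set containing $a$.

\begin{theorem}[\cite{fgk}]\label{th:reflection}
The Reflection Principle is not provable in $\ZFC^-$.
\end{theorem}

\section{A definable strongly Luzin set}\label{sec:luzin}

\begin{definition}
An uncountable set $\Lambda\subseteq 2^\omega$ is \emph{strongly Luzin} if for every
$d\geq1$, every uncountable set $A\subseteq\Lambda^d$ of injective tuples with pairwise
disjoint ranges is dense in some nonempty open subset of $(2^\omega)^d$.
\end{definition}

Working in $L$, define ordinals $\gamma_\alpha$ and reals $x_\alpha$ by recursion on
$\alpha<\omega_1$. Let $\gamma_\alpha$ be the least $\gamma\geq\alpha$ such that
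$L_\gamma\models\ZFC^-$ and $x_\beta\in L_\gamma$ for all $\beta<\alpha$. By condensation,
$\gamma_\alpha$ is countable. Let $x_\alpha$ be the $<_L$-least element of $2^\omega$ that
is Cohen generic over $L_{\gamma_\alpha}$. The $\gamma_\alpha$ are nondecreasing and the
$x_\alpha$ are distinct. For the rest of the article,
$$\Lambda=\{x_\alpha\mid\alpha<\omega_1^L\}.$$

\begin{proposition}\label{prop:luzin}
In $L$, the set $\Lambda$ is strongly Luzin.
\end{proposition}

\begin{proof}
Suppose $\eta\leq\alpha_0<\dots<\alpha_{d-1}$. Each $x_{\alpha_j}$ is Cohen generic over a
transitive model of $\ZFC^-$ which includes $L_{\gamma_\eta}$ and contains the earlier
$x_{\alpha_i}$. By the product lemma, these $d$ reals, listed in any order, are generic over
$L_{\gamma_\eta}$ for $(2^{<\omega})^d$.

Now suppose that $A$ is as in the definition and is nowhere dense. Then the set $D$ of those
$v\in(2^{<\omega})^d$ which no member of $A$ extends coordinatewise is dense. Fix
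$\eta<\omega_1$ with $D\in L_{\gamma_\eta}$. Since the ranges are disjoint, some $a\in A$
contains no $x_\beta$ with $\beta<\eta$. This $a$ is generic over $L_{\gamma_\eta}$, so it
extends an element of $D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:definable}
There is a parameter-free $\Sigma^1_2$-formula $\theta(x)$ which defines $\Lambda$ in every
transitive model $N\supseteq L$ of $\ZF$ with $\omega_1^N=\omega_1^L$.
\end{proposition}

\begin{proof}
Let $\theta(x)$ say that some real codes a well-founded model of $\ZFC^-+V=L$ which contains
$x$ and satisfies that $x$ occurs in a sequence obeying the recursion above.
Well-foundedness is $\Pi^1_1$ and the other requirements on the code are $\Delta^1_1$, so
$\theta$ is $\Sigma^1_2$. A model of this kind coded in $N$ is isomorphic to some $L_\delta$
with $\delta<\omega_1^L$. It is correct about the levels of $L$, about satisfaction and
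about genericity, and it is an initial segment of $<_L$. So it computes the recursion
correctly, and $\theta(x)$ implies $x\in\Lambda$. Conversely, each sequence
$\la x_\beta\mid\beta\leq\alpha\ra$ belongs to such an $L_\delta$ with
$\delta>\gamma_\alpha$, and $L_\delta$ has a code in $L$.
\end{proof}

\section{Adding certificates along the tree $\omega_1^{<\omega}$}\label{sec:forcing}

For distinct $x,y\in2^\omega$, let $\Delta(x,y)$ be the least $n$ with $x(n)\neq y(n)$. Say
that a function $z:2^{<\omega}\to2$ \emph{predicts $x$ on} a set $B\subseteq\omega$ if
$z(x\restrict n)=x(n)$ for all $n\in B$. If $z$ predicts two distinct reals $x$ and $y$ on
$B$, then clearly $\Delta(x,y)\notin B$. Conversely, suppose that $Y\subseteq2^\omega$ and
$\Delta(x,y)\notin B$ for all distinct $x,y\in Y$. Then every member of $Y$ is predicted on
$B$ by the function $z_Y$ defined by
$$z_Y(v)=1\iff\text{some member of $Y$ extends }v\concat1.$$

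An \emph{array} is a function $t:\ell\times\omega\to\omega$ with $\ell<\omega$, thought of
as a sequence of $\ell$ reals. A \emph{pattern} is a finite partial function from
$\omega\times\omega$ to $\omega$. Fix a computable list $\la w_n\mid n<\omega\ra$ in which
every pattern occurs infinitely often, and for an array $t$ let
$$B(t)=\{n\mid w_n\subseteq t\}.$$

\begin{definition}
A \emph{certificate} for an array $t$ is a sequence $\la z_k\mid k<\omega\ra$ of functions
from $2^{<\omega}$ to $2$ such that every $x\in\Lambda$ is predicted on $B(t)$ by some $z_k$.
\end{definition}

We now work in $L$. Let $I$ be the tree $\omega_1^{<\omega}$, and let $|s|$ be the length of
a node $s$. A \emph{subtree} is a nonempty subset of $I$ closed under initial segments. We
are going to add a function $g:I\times(\omega\cup\Lambda)\to\omega$. At each node $s$, it
provides a Cohen real and a partition of $\Lambda$ into the pieces
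$$\Lambda_{s,k}=\{x\in\Lambda\mid g(s,x)=k\}\qquad(k<\omega).$$
The Cohen reals on the way up to $s$ form the array $t_s:|s|\times\omega\to\omega$ given by
$$t_s(i,m)=g(s\restrict(i+1),m).$$
We want the partition at $s$ to yield a certificate for $t_s$. So whenever a condition puts
$x$ and $y$ in the same piece, it has to guarantee that $w_{\Delta(x,y)}\not\subseteq t_s$.

Let $p$ be a finite partial function from $I\times(\omega\cup\Lambda)$ to $\omega$. Say that
$p$ \emph{refutes} a pattern $w$ \emph{at} $s$ if there is $(i,m)\in\dom(w)$ such that either
$i\geq|s|$, or else $p(s\restrict(i+1),m)$ is defined and differs from $w(i,m)$. This
depends only on the entries of $p$ at initial segments of $s$, and it remains true when $p$
is enlarged.

\begin{definition}
The poset $\p$ consists of the finite partial functions $p$ from
$I\times(\omega\cup\Lambda)$ to $\omega$ which satisfy the following for every $s\in I$.
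\begin{itemize}
\item[$(*)_s$] If $x,y\in\Lambda$ are distinct and $p(s,x)$, $p(s,y)$ are defined and equal,
then $p$ refutes $w_{\Delta(x,y)}$ at $s$.
\end{itemize}
We let $q\leq p$ if $q\supseteq p$.
\end{definition}

Let $\supp(p)$ be the least subtree containing all nodes at which $p$ has an entry. It is
finite. For a subtree $S$, let $p\restrict S$ be the restriction of $p$ to
$S\times(\omega\cup\Lambda)$, which is again a condition.

\begin{proposition}\label{prop:gluing}
Suppose that $p,q\in\p$ and that $S$ is a subtree with $\supp(p)\cap\supp(q)\subseteq S$ and
$q\leq p\restrict S$. Then $p\cup q\in\p$.
\end{proposition}

\begin{proof}
At any node $s$, the entries of $p\cup q$ are exactly those of $q$ or exactly those of $p$.
So $p\cup q$ is a function, and it inherits $(*)_s$ from $q$ or from $p$.
\end{proof}

Fix an $L$-generic filter $G\subseteq\p$ and let $g=\bigcup G$. A condition can be extended
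to a new pair $(s,m)$ with any value, and to a new pair $(s,x)$ with any unused value. Hence
$g$ is total, and the reals $m\mapsto g(s,m)$, for $s\in I$, are pairwise distinct. Define
$\Lambda_{s,k}$ and $t_s$ as above, let $\dot t_s$ be the canonical name for $t_s$, and let
$$\T=\{t_s\mid s\in I\}.$$

\begin{proposition}\label{prop:generic}
Let $s,s'\in I$.
\begin{enumerate}
\item $t_s\subseteq t_{s'}$ if and only if $s\subseteq s'$.
\item For a pattern $w$, we have $w\not\subseteq t_s$ if and only if some $p\in G$ refutes
$w$ at $s$.
\item $\la z_{\Lambda_{s,k}}\mid k<\omega\ra$ is a certificate for $t_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) holds because distinct nodes carry distinct reals, and (2) holds because $g$ is
total. For (3), if $x,y\in\Lambda_{s,k}$ are distinct, then $(*)_s$ and (2) give
$\Delta(x,y)\notin B(t_s)$.
\end{proof}

\section{Uniqueness of certified arrays}\label{sec:uniqueness}

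We will show that the members of $\T$ are the only arrays with a certificate in $L[G]$. The
idea is that an uncountable family of conditions contains a condition together with near
copies of it, whose reals all split off from the original ones at a single level. We are
free to prescribe the pattern attached to that level.

\begin{lemma}\label{lem:amalgamation}
In $L$, suppose that $E\subseteq\Lambda$ is uncountable and $p_x\in\p$ for $x\in E$. Then
some $x\in E$ has the following property. Whenever $q\leq p_x$ refutes a pattern $w$ at every
node of $\supp(p_x)$, there is $y\in E\setminus\{x\}$ such that $w_{\Delta(x,y)}=w$ and
$q\cup p_y\in\p$.
\end{lemma}

\begin{proof}
Let $R_x$ consist of $x$ and the members of $\Lambda$ that occur in $\dom(p_x)$. Shrinking
$E$, we may assume that the sets $\supp(p_x)$ form a $\Delta$-system with root $F$, that the
sets $R_x$ form a $\Delta$-system with root $R$, and that $E\cap R=\emptyset$. List
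$R_x\setminus R$ without repetition as $a^x=(a^x_0,\dots,a^x_{d-1})$, with $a^x_0=x$. There
are only countably many possibilities for
\begin{itemize}
\item the number $d$,
\item the restriction of $p_x$ to $F\times(\omega\cup R)$,
\item the partial function $(s,j)\mapsto p_x(s,a^x_j)$ on $F\times d$,
\end{itemize}
so we may assume that none of these depends on $x$. By Proposition~\ref{prop:luzin}, the set
$\{a^x\mid x\in E\}$ is dense in a nonempty open set $O\subseteq(2^\omega)^d$. We claim that
any $x\in E$ with $a^x\in O$ is as required.

Let $q$ and $w$ be given. Let $Y\supseteq R_x$ consist of $x$ and the members of $\Lambda$
that occur in $\dom(q)$. Choose $n$ with $w_n=w$ so large that $\Delta(u,v)<n$ for all
distinct $u,v\in Y$, and that the nonempty open set
$$O'=\{b\in(2^\omega)^d\mid \Delta(b_j,a^x_j)=n\text{ for all }j<d\}$$
is contained in $O$. There are infinitely many $y\in E$ with $a^y\in O'$. Since the sets
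$\supp(p_y)\setminus F$ are pairwise disjoint, we can choose such a $y$ with
$\supp(p_y)\cap\supp(q)\subseteq F$. Then $\Delta(x,y)=n$, so $w_{\Delta(x,y)}=w$. Note also
that no $a^y_j$ belongs to $Y$, by the choice of $n$.

It remains to check that $r=q\cup p_y$ is a condition. At a node $s\notin F$, at most one of
$q$ and $p_y$ has entries, and $(*)_s$ is inherited. At a node $s\in F$, the entries of $r$
are those of $q$ together with the new entries
$$r(s,a^y_j)=p_x(s,a^x_j)=q(s,a^x_j),$$
for those $j$ for which the middle term is defined. In particular, $r$ is a function. To
verify $(*)_s$, put $\bar u=u$ for $u\in Y$, and $\bar u=a^x_j$ for $u=a^y_j$. Thus
$\bar u\in Y$ and $\bar u\restrict n=u\restrict n$. Suppose that $u,v\in\Lambda$ are distinct
and $r(s,u)=r(s,v)$. Then $q(s,\bar u)=q(s,\bar v)$.
\begin{itemize}
\item If $\bar u\neq\bar v$, then $\Delta(u,v)=\Delta(\bar u,\bar v)<n$, and $q$ refutes
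$w_{\Delta(u,v)}$ at $s$ because $q$ is a condition.
\item If $\bar u=\bar v$, then $\{u,v\}=\{a^x_j,a^y_j\}$ for some $j$. So
$w_{\Delta(u,v)}=w_n=w$, which $q$ refutes at $s$ because $s\in F\subseteq\supp(p_x)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th:ccc}
In $L$, the poset $\p$ has the ccc.
\end{theorem}

\begin{proof}
Given distinct conditions $p_x$ for $x\in\Lambda$, take $x$ as in
Lemma~\ref{lem:amalgamation}. Let $w$ be a pattern with $(i,0)\in\dom(w)$, where $i$ exceeds
the length of every node of $\supp(p_x)$. Then $q=p_x$ refutes $w$ at all these nodes, so
$p_x$ is compatible with some other $p_y$.
\end{proof}

\begin{theorem}\label{th:uniqueness}
In $L[G]$, every array that has a certificate belongs to $\T$.
\end{theorem}

\begin{proof}
An array contained in $t_s$ has the form $t_{s\restrict\ell}$. So if the theorem fails, some
condition $p$ forces that $\la\dot z_k\mid k<\omega\ra$ is a certificate for an array
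$\dot t$, and that $\dot t\not\subseteq\dot t_s$ for all $s\in I$. In $L$, choose for each
$x\in\Lambda$ a condition $p_x\leq p$ and a number $k_x$ such that
$$p_x\forces\text{``$\dot z_{k_x}$ predicts $\check x$ on $B(\dot t)$''}.$$
Fix $k$ such that $E=\{x\mid k_x=k\}$ is uncountable, and take $x\in E$ as in
Lemma~\ref{lem:amalgamation}.

Let $H$ be a generic filter containing $p_x$. Since $\supp(p_x)$ is finite, there is a single
pattern $w\subseteq\dot t_H$ such that $w\not\subseteq(\dot t_s)_H$ for all
$s\in\supp(p_x)$. By Proposition~\ref{prop:generic}(2), some $q\leq p_x$ in $H$ forces
$\check w\subseteq\dot t$ and refutes $w$ at every node of $\supp(p_x)$. The lemma now gives
$y\in E\setminus\{x\}$ such that $w_{\Delta(x,y)}=w$ and $q\cup p_y$ is a condition. This
condition forces that $\dot z_k$ predicts both $x$ and $y$ on $B(\dot t)$, and also that
$\Delta(x,y)\in B(\dot t)$. This is impossible.
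\end{proof}

\section{A symmetric model of $\ZF+\AC_\omega+\neg\DC$}\label{sec:symmetric}

Every automorphism $\pi\in L$ of the tree $I$ preserves lengths and initial segments. So it
induces an automorphism of $\p$, given by $(\pi p)(\pi s,e)=p(s,e)$, and thereby acts on
names. Call a subtree $S\in L$ \emph{small} if, in $L$, it is countable and has no infinite
branch. By the absoluteness of well-foundedness, it then has no infinite branch in $L[G]$.
Say that $S$ \emph{stabilizes} a name $\tau$ if $\pi\tau=\tau$ whenever $\pi$ fixes $S$
pointwise.

Small trees are closed under finite unions and under images by automorphisms, so their
pointwise stabilizers generate a normal filter of subgroups. Let $\HS$ be the corresponding
class of hereditarily symmetric names: $\tau\in\HS$ if some small tree stabilizes $\tau$ and
all names occurring in $\tau$ are in $\HS$. Let
$$N=\{\tau_G\mid\tau\in\HS\}.$$
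We use the following standard facts \cite[Chapters 14 and 15]{jech}. The class $N$ is a
transitive model of $\ZF$ with $L\subseteq N\subseteq L[G]$. We have
$p\forces\varphi(\vec\tau)$ if and only if $\pi p\forces\varphi(\pi\vec\tau)$. If
$\tau\in\HS$ is stabilized by $S$, then $\pi\tau\in\HS$ is stabilized by $\pi[S]$.

\begin{proposition}\label{prop:treeInN}
The set $\T$ belongs to $N$, and in $N$ it is the set of all arrays that have a certificate.
\end{proposition}

\begin{proof}
The canonical names for $t_s$ and $\la\Lambda_{s,k}\mid k<\omega\ra$ are in $\HS$, as
witnessed by the finite tree of initial segments of $s$. So $N$ contains $t_s$ and the
certificate from Proposition~\ref{prop:generic}(3). Since $\pi\dot t_s=\dot t_{\pi s}$, the
canonical name for $\T$ is fixed by every $\pi$, and so $\T\in N$. Finally, a certificate in
$N$ is also one in $L[G]$, so Theorem~\ref{th:uniqueness} applies.
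\end{proof}

The two lemmas below depend on moving nodes apart while fixing a small tree.

\begin{proposition}\label{prop:copies}
In $L$, let $S$ be small and let $K\subseteq I$ be countable. There are pairwise disjoint
sets $C_j\subseteq I\setminus S$, each closed under extension of nodes, and automorphisms
$\pi_j$ of $I$ fixing $S$ pointwise, for $j<\omega$, such that $\pi_0$ is the identity and
$\pi_j[K\setminus S]\subseteq C_j$.
\end{proposition}

\begin{proof}
Fix a countable $\delta>0$ with $S\cup K\subseteq\delta^{<\omega}$. Every node outside $S$
can be written uniquely as $s\concat\zeta\concat v$ with $s\in S$ and
$s\concat\zeta\notin S$. Put it in $C_j$ if $\delta\cdot j\leq\zeta<\delta\cdot(j+1)$. Then
$K\setminus S\subseteq C_0$. Let $\pi_j$ exchange each node $s\concat\zeta\concat v$ of $C_0$
with $s\concat(\delta\cdot j+\zeta)\concat v$, and fix all other nodes.
\end{proof}

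\begin{lemma}\label{lem:noBranch}
In $N$, there is no infinite strictly $\subseteq$-increasing sequence of members of $\T$.
\end{lemma}

\begin{proof}
Suppose that $b$ is such a sequence, with a name $\dot b\in\HS$ stabilized by a small tree
$S$. Since $S$ has no infinite branch in $L[G]$, Proposition~\ref{prop:generic}(1) gives
$n<\omega$ and $s\notin S$ with $b(n)=t_s$. Let $p$ force $\dot b(n)=\dot t_s$, and apply
Proposition~\ref{prop:copies} to $K=\supp(p)\cup\{s\}$. Then $\pi_1s\neq s$, and
$p\cup\pi_1p$ is a condition by Proposition~\ref{prop:gluing}. It forces
$\dot t_s=\dot b(n)=\dot t_{\pi_1s}$, contradicting Proposition~\ref{prop:generic}(1).
\end{proof}

\begin{lemma}\label{lem:AC}
$N\models\AC_\omega$.
\end{lemma}

\begin{proof}
Let $\dot f\in\HS$, and let $p_0\in G$ force that $\dot f$ is a function on $\omega$ with
nonempty values. Write $f=\dot f_G$. It suffices to find an $\omega$-sequence in $N$ whose
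range meets every $f(n)$, since we can then choose from $f(n)$ the first term that lies in
it.

Work in $L$. Fix a small tree $S\supseteq\supp(p_0)$ which stabilizes $\dot f$. For each $n$,
choose a maximal antichain $A_n$ below $p_0$, and for each $q\in A_n$ a name
$\tau_{n,q}\in\HS$, such that $q\forces\tau_{n,q}\in\dot f(n)$. By Theorem~\ref{th:ccc},
there are only countably many pairs $(n,q)$ with $q\in A_n$. List them as
$\la(n_j,q_j)\mid j<\omega\ra$, with each pair occurring infinitely often. Let
$\tau_j=\tau_{n_j,q_j}$, and let $T_j\supseteq S\cup\supp(q_j)$ be a small tree stabilizing
$\tau_j$. Apply Proposition~\ref{prop:copies} to $S$ and $K=\bigcup_jT_j$, and let
$$U=\bigcup_{j<\omega}\pi_j[T_j].$$
An infinite branch through $U$ would have to leave $S$ and enter some $C_j$. From then on it
would stay in $U\cap C_j\subseteq\pi_j[T_j]$, which is impossible because $T_j$ is small. So
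$U$ is small. It stabilizes every $\pi_j\tau_j$, and therefore the sequence
$\la(\pi_j\tau_j)_G\mid j<\omega\ra$ is in $N$.

We show by a density argument that this sequence meets $f(n)$. Let $p\leq p_0$. Since
$p\restrict S\leq p_0$, there are $q\in A_n$ and $r\in\p$ with $r\leq q$ and
$r\leq p\restrict S$. Choose $j$ such that $(n_j,q_j)=(n,q)$ and
$C_j\cap\supp(p)=\emptyset$, and let $r'=\pi_j(r\restrict T_j)$. Then $r'\leq\pi_jq$,
$r'\leq p\restrict S$, and $\supp(r')\subseteq S\cup C_j$. By Proposition~\ref{prop:gluing},
$p\cup r'$ is a condition. It extends $\pi_jq$, and $\pi_j\dot f=\dot f$, so it forces
$\pi_j\tau_j\in\dot f(n)$.
\end{proof}

\section{The model of second-order arithmetic}\label{sec:arithmetic}

It remains to turn $\T$ into a $\Pi^1_2$-relation in which every set has a successor. We do
this by the usual device of including witnesses among the objects to be chosen (compare the
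equivalence of $\Sigma^1_{n+1}$-$\DC$ and $\Pi^1_n$-$\DC$ in \cite{kl}).

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\M$ be the $\omega$-model whose sets are $P(\omega)^N$. Since $N$ is a transitive model
of $\ZF$, $\M$ is a $\beta$-model of $\Z_2$. By Lemma~\ref{lem:AC}, it satisfies
$\Sigma^1_\infty$-$\AC$.

Fix an arithmetical coding under which every $Y\subseteq\omega$ codes a triple
$(t^Y,\vec z^{\,Y},W^Y)$, consisting of an array, an $\omega$-sequence of functions from
$2^{<\omega}$ to $2$, and a subset of $\omega$, and under which every such triple has a code.
Call $Y$ \emph{good} if $\vec z^{\,Y}$ is a certificate for $t^Y$. By Theorem~\ref{th:ccc},
$\omega_1^N=\omega_1^L$. So by Proposition~\ref{prop:definable}, goodness is expressed in
$\M$ by the formula
$$\forall x\,\bigl[\theta(x)\rightarrow\exists k\,\forall n\,
\bigl(w_n\subseteq t^Y\rightarrow z^Y_k(x\restrict n)=x(n)\bigr)\bigr].$$
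This formula is $\Pi^1_2$. Write it as $\forall W\,\psi(Y,W)$, where $\psi$ is $\Sigma^1_1$,
and let $\varphi(X,Y)$ be the parameter-free $\Pi^1_2$-assertion
$$Y\text{ is good}\ \wedge\ \bigl(t^X\subsetneq t^Y\ \vee\ \neg\psi(X,W^Y)\bigr).$$

First, $\M\models\forall X\exists Y\,\varphi(X,Y)$. Indeed, if $X$ is good, then by
Proposition~\ref{prop:treeInN}, $t^X=t_s$ for some $s$, and there is a good $Y\in\M$ with
$t^Y=t_{s\concat0}$. If $X$ is not good, take any good $Y$ whose third component satisfies
$\neg\psi(X,W^Y)$.

Next, suppose that $Z\in\M$ and $\M\models\forall n\,\varphi(Z_n,Z_{n+1})$. For $n\geq1$ the
set $Z_n$ is good, so $t^{Z_n}\in\T$ and the second disjunct of $\varphi(Z_n,Z_{n+1})$ is
false. Hence $t^{Z_1}\subsetneq t^{Z_2}\subsetneq\cdots$ is a sequence in $N$ contradicting
Lemma~\ref{lem:noBranch}. So dependent choice for $\varphi$ fails in $\M$.

Finally, the first assertion of the theorem does not depend on the existence of $G$. In
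$L[G]$, a countable elementary submodel of $\M$ is again a $\beta$-model. The existence of a
countable $\beta$-model of a given computable theory is a $\Sigma^1_2$-statement. For our
theory this statement is forced over $L$, so by Shoenfield absoluteness it holds in $L$ and
in $V$.
\end{proof}

\section{Failure of reflection in a model of $\ZFC^-$}\label{sec:reflection}

The argument is the implication from reflection to dependent choice of \cite{ghj}, applied to
$\T$.

\begin{proof}[Proof of Theorem~\ref{th:reflection}]
Work in $N$, and let $H_{\omega_1}$ be the collection of sets with countable transitive
closure. By $\AC_\omega$, every countable subset of $H_{\omega_1}$ is an element of it, and
witnesses can be chosen for every instance of Collection. It follows that
$H_{\omega_1}\models\ZFC^-$. By Propositions~\ref{prop:definable} and~\ref{prop:treeInN},
some formula $\chi(t)$ defines $\T$ over $H_{\omega_1}$.

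Suppose that $H_{\omega_1}$ satisfies the Reflection Principle. Two formulas can be merged
into one by means of an extra variable taking the values $0$ and $1$. So there is a
transitive set $A\in H_{\omega_1}$ with $\omega\in A$ to which both $\chi(t)$ and
$\exists t'\,(\chi(t')\wedge t\subsetneq t')$ are absolute. Then $A\cap\T$ contains the empty
array and has no maximal element. Since $A$ is countable, we can use an enumeration of it to
define an infinite strictly increasing sequence in $\T$, contradicting
Lemma~\ref{lem:noBranch}.
\end{proof}

\section{An open question}

For every $n\geq1$, Kanovei and Lyubetsky \cite{kl} construct a model of $\ZF+\AC_\omega$ in
which $\Pi^1_n$-$\DC$ holds with parameters and $\Pi^1_{n+1}$-$\DC$ fails without them. The
argument given here covers the case $n=1$.

\begin{question}
Can the separations for $n\geq2$ also be obtained by adding certificates with finite
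conditions?
\end{question}

\end{document}
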